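\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\title{Rational points on varieties with several abelian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider varieties of any dimension over a number field that carry several fibrations in conics or in torsors under abelian varieties, with no common factor. We prove that their rational points are potentially dense, without assuming that a section exists. If no divisor is vertical for all the fibrations, we also prove the potential weak Hilbert property. When moreover the fibers are curves, we prove the conjectures of Corvaja--Zannier and Mazur over the ground field. This applies to complete families of Calabi--Yau varieties in every dimension at least three.
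\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $X$ be a smooth, projective, geometrically integral variety of dimension $n$ over $k$. Three conjectures describe how abundant its rational points should be. Campana \cite{Campana} predicts that $X(l)$ is Zariski dense for some finite extension $l/k$ whenever $X$ is special, for instance when $X$ is rationally connected or Calabi--Yau. Corvaja and Zannier \cite{CZ} predict that a Zariski dense set of rational points is never exhausted by finitely many ramified covers. This is called the \emph{weak Hilbert property}. Mazur's conjecture \cite{Mazur}, in the form given in \cite{CTSSD}, predicts for $k=\QQ$ that the rational points of a connected component of $X(\RR)$ are dense in it as soon as they are Zariski dense.

Much of the evidence comes from surfaces with two fibrations in curves of genus at most $1$. In this note we treat the corresponding class of varieties in every dimension. A \emph{homogeneous fibration} on $X$ is a dominant rational map $\pi:X\dashrightarrow B$ whose generic fiber is birational to a smooth conic or to a torsor under a nonzero abelian variety. Homogeneous fibrations $\pi_i:X\dashrightarrow B_i$, $i=1,\dots,r$, form a \emph{transitive} family if
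\[
k(B_1)\cap\dots\cap k(B_r)=k \quad\text{inside } k(X).
\]
A prime divisor of $X_{\bar k}$ is \emph{totally vertical} if it dominates none of the $B_i$. A family without totally vertical divisors is transitive (Lemma \ref{lem:vertical}). We prove the following.

\begin{theorem}\label{thm:density}
Assume that $X$ carries a transitive family of homogeneous fibrations. Let $d$ be the degree of a dominant rational map $X\dashrightarrow\PP^n_k$. Then there is an extension $l/k$ of degree $d$ such that $X(l)$ is Zariski dense.
\end{theorem}

\begin{theorem}\label{thm:hilbert}
The field $l$ in Theorem \ref{thm:density} can be chosen so that the following holds. If $f_j:Y_j\to X_l$ are finitely many covers, each branched along some prime divisor that is not totally vertical, then
\[
X(l)\setminus\bigcup_j f_j(Y_j(l))
\]
is Zariski dense. In particular, if there is no totally vertical divisor, $X$ has the weak Hilbert property over $l$.
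\end{theorem}

When the fibers are curves, one point in general position is enough, and the field need not be enlarged.

\begin{theorem}\label{thm:curves}
Assume that $X$ carries a transitive family of fibrations in curves of genus at most $1$. For every $e\geq1$ there is a proper closed subset $Z_e\subset X$ such that, for every extension $l/k$ of degree at most $e$ with $X(l)\not\subset Z_e$:
\begin{enumerate}
\item $X(l)$ is Zariski dense, and the conclusion of Theorem \ref{thm:hilbert} holds over $l$;
\item if there is no totally vertical divisor, then for every embedding $l\subset\RR$ the closure of $(X\setminus Z_e)(l)$ in $X(\RR)$ is a union of connected components.
\end{enumerate}
In particular, if there is no totally vertical divisor, the conjectures of Corvaja--Zannier and Mazur hold for $X$.
\end{theorem}

For threefolds, and for varieties of Picard number $2$, the hypotheses take a simple form. We call two fibrations \emph{distinct} if $k(B_1)\neq k(B_2)$.

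\begin{corollary}\label{cor:two}
Assume that $X$ has two distinct homogeneous fibrations.
\begin{enumerate}
\item If both are morphisms to projective varieties and $X_{\bar k}$ has Picard number $2$, then $X$ has the weak Hilbert property over a finite extension of $k$.
\item If $X$ is a Calabi--Yau threefold and both are genus-$1$ fibrations, then either the rational points of $X$ are potentially dense, or the fibers of both lie in one pencil of surfaces of Kodaira dimension $0$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:wehler}
Let $n\geq3$. Every smooth hypersurface of multidegree $(2,\dots,2)$ in $(\PP^1_k)^{n+1}$ has the Hilbert property over a quadratic extension of $k$, and over every number field over which its rational points are Zariski dense. For each $n$, some of these Calabi--Yau $n$-folds have the Hilbert property over $\QQ$.
\end{corollary}

\begin{remark}
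Two cases are left open. We do not prove potential density in the second alternative of Corollary \ref{cor:two}(2). We also say nothing about covers branched only along totally vertical divisors, such as the double cover of a Kummer variety by a product of elliptic curves.
\end{remark}

\subsection{Methodology and relation to the literature}

The standard way to prove potential density on a fibered variety is to find a multisection with dense rational points and to translate it along the fibers. This is the method of Bogomolov and Tschinkel \cite{BT,BTK3}, Harris and Tschinkel \cite{HarrisT}, and Hassett and Tschinkel \cite{HassettT}. It was applied to Calabi--Yau threefolds fibered in abelian surfaces in \cite{BHPT}. The method needs a suitable subvariety to start from, and such subvarieties are hard to find in higher dimension. Our results do not require one.

The closest earlier work concerns surfaces with two fibrations. For these, the density statement in Theorem \ref{thm:curves} is due to van Luijk \cite{vanLuijk}; see also Swinnerton-Dyer \cite{SD}. Our use of Merel's theorem follows \cite{vanLuijk}. Corvaja and Zannier \cite{CZ} used two elliptic fibrations to prove the Hilbert property for the Fermat quartic. Demeio \cite{Demeio} turned this into a general theorem on surfaces, in which totally vertical curves already appear. Streeter \cite{Streeter} treated surfaces with two conic fibrations, and Gvirtz-Chen and Mezzedimi \cite{GM} applied Demeio's theorem to Enriques and K3 surfaces. We allow any dimension, both for $X$ and for the fibers.

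We start from one algebraic point and move it along the fibrations in turn. Every point reached must again lie on fibers with Zariski dense rational points. For elliptic curves, Merel's theorem confines the bad points to a proper closed subset. No such bound is known in higher dimension, and even a point of infinite order may lie in a proper abelian subvariety. We use instead the condition that the scheme of $p$-division points of a point be irreducible, an idea that goes back to N\'eron's specialization theorem \cite[\S11.1]{SerreMW}. This condition can be enforced at finitely many places. It then survives translation by a subgroup of finite index in any fiber of \emph{any} of the fibrations. Adelic open sets play a similar role in Xie's work on dense orbits \cite{Xie}.

To avoid covers we treat the fibrations one at a time, as Demeio does. The Hilbert irreducibility theorem for abelian varieties of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ} takes the place of Faltings' theorem.

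\subsection{Organization of the text}

Section \ref{sec:background} fixes models for the fibrations and collects what we need on covers and on abelian varieties. The three theorems and Corollary \ref{cor:two} are proved in Section \ref{sec:main}. Section \ref{sec:examples} contains examples and the proof of Corollary \ref{cor:wehler}.

\section{Background}\label{sec:background}

Throughout, $k$ is a number field, $l$ denotes a finite extension of $k$, and $X$ is as in the introduction. Sets of places are finite and consist of non-archimedean places. If $S$ is such a set, \emph{$S$-close} means close in the $v$-adic topology for every $v\in S$.

\subsection{Homogeneous fibrations and their models}\label{ss:models}

Let $\pi_i:X\dashrightarrow B_i$, $i=1,\dots,r$, be homogeneous fibrations. Their generic fibers are geometrically integral, so $k(B_i)$ is algebraically closed in $k(X)$. A prime divisor $D\subset X_{\bar k}$ dominates $B_i$ exactly when $\operatorname{ord}_D$ is trivial on $\bar k(B_i)$.

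\begin{lemma}\label{lem:vertical}
If there is no totally vertical divisor, the family is transitive.
\end{lemma}

\begin{proof}
Every pole of a nonconstant function in $\bigcap_i k(B_i)$ is totally vertical.
\end{proof}

After shrinking $B_i$, we may assume that it is smooth and that $X$ is birational over $B_i$ to a smooth proper family $\cT_i\to B_i$. This is either a family of conics or a torsor under an abelian scheme $\cA_i\to B_i$. In the second case we call $\pi_i$ \emph{abelian}. Shrinking further, we then have an integer $n_i\geq1$ and a $B_i$-morphism
\begin{equation}\label{eq:tau}
\tau_i:\cT_i\to\cA_i,\qquad \tau_i(x+a)=\tau_i(x)+n_ia.
\end{equation}
Indeed, one can take $\tau_i(x)=\sum_j(x-z_j)$, where $z_1,\dots,z_{n_i}$ are the conjugates of a closed point of the generic fiber.

We fix a dense open subset $U\subset X$ that is identified with an open subset of every $\cT_i$. For $x\in U$ we write $F_i(x)$ for the fiber of $\cT_i$ through $x$. If $x\in U(l)$, then $F_i(x)$ is either $\PP^1_l$ or an abelian variety over $l$. In the latter case we take $x$ as the origin, which identifies $F_i(x)$ with the fiber of $\cA_i$.

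\subsection{Covers and the Hilbert property}

A \emph{cover} of a normal variety $V$ is a finite surjective morphism $Y\to V$ with $Y$ normal and integral. It is \emph{ramified} if it is not \'etale. By purity, a ramified cover of a smooth variety is branched along a divisor.

\begin{definition}
The variety $X$ has the \emph{weak Hilbert property} over $l$ if $X(l)\setminus\bigcup_jf_j(Y_j(l))$ is Zariski dense for every finite family of ramified covers $f_j:Y_j\to X_l$. It has the \emph{Hilbert property} if the same holds for all covers of degree at least $2$.
\end{definition}

A cover that is not geometrically integral has no rational points. So the two properties agree when $X_{\bar k}$ is simply connected.

We use Hilbert's irreducibility theorem in the following form \cite[\S\S3.3--3.5]{SerreGT}. Given finitely many covers of a dense open subset $V\subset\PP^n_l$ and a set of places $S$, the points of $V(l)$ over which all the fibers are integral are dense in $\prod_{v\in S}V(l_v)$. The next lemma is also standard.

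\begin{lemma}\label{lem:open}
Let $G$ be a finite group, let $W\to V$ be a $G$-torsor over an $l$-variety, and let $x_0\in V(l)$ have connected fiber. There is a set of places $S$ such that every $x\in V(l)$ sufficiently $S$-close to $x_0$ has connected fiber.
\end{lemma}

\begin{proof}
The fiber over $x$ gives a homomorphism $\rho_x:\operatorname{Gal}(\bar l/l)\to G$ up to conjugacy, and it is connected exactly when $\rho_x$ is surjective. By Chebotarev's theorem, there is a set $S$ whose Frobenius elements meet every conjugacy class of $G$ under $\rho_{x_0}$. The isomorphism class of the fiber over $l_v$ is locally constant on $V(l_v)$. Hence the image of $\rho_x$ meets every conjugacy class when $x$ is sufficiently $S$-close to $x_0$. By Jordan's lemma, no proper subgroup of $G$ does so.
\end{proof}

\subsection{Rational points on abelian varieties}

We use two deep results.

\begin{theorem}[Merel \cite{Merel}]\label{thm:merel}
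For every $e$ there is an integer $N\geq1$ that annihilates $E(l)_{\mathrm{tors}}$ for every extension $l/k$ of degree at most $e$ and every elliptic curve $E$ over $l$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{CDJLZ}}]\label{thm:cdjlz}
Let $A$ be an abelian variety over $l$, let $\Gamma\subset A(l)$ be a Zariski dense subgroup, and let $f_j:Y_j\to A$ be finitely many ramified covers. Then $\Gamma\setminus\bigcup_jf_j(Y_j(l))$ is Zariski dense in $A$.
\end{theorem}

For \'etale morphisms we have the following.

\begin{lemma}\label{lem:etale}
Let $Y\to A$ be a finite \'etale morphism to an abelian variety over $l$. There is an $N\geq1$ such that the fiber over every point of $NA(l)$ is isomorphic to the fiber $Y_0$ over the origin.
\end{lemma}

\begin{proof}
The geometric fundamental group of $A$ is abelian and $[N]$ acts on it as multiplication by $N$. So $[N]^*Y$ is geometrically trivial for a suitable $N$. It is then pulled back from $\operatorname{Spec}l$, hence isomorphic to $Y_0\times A$.
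\end{proof}

The following criterion replaces Merel's theorem in higher dimension.

\begin{lemma}\label{lem:division}
Let $A$ be an abelian variety of dimension $g\geq1$ over $l$, with good reduction at a place whose residue field has $q$ elements. Let $p>(1+\sqrt q)^{2g}$ be a prime. If the $l$-scheme $[p]^{-1}(P)$ is irreducible for some $P\in A(l)$, then $A(l)$ is Zariski dense.
\end{lemma}

\begin{proof}
Let $H$ be the identity component of the Zariski closure of $A(l)$, and put $A'=A/H$. The image $P'$ of $P$ in $A'$ is torsion.

The variety $A'$ also has good reduction at the given place. Since $p>q$, reduction is injective on $A'(l)[p]$. By the Weil bound the reduction has fewer than $p$ rational points. Hence the order of $P'$ is prime to $p$, and $[p]^{-1}(P')$ has an $l$-point.

Since $H$ is connected, $A[p]\to A'[p]$ is surjective, and so is $[p]^{-1}(P)\to[p]^{-1}(P')$. Thus $[p]^{-1}(P')$ is irreducible. It is \'etale of degree $p^{2\dim A'}$ and has a rational point, so $A'=0$.
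\end{proof}

\section{Moving rational points along the fibrations}\label{sec:main}

We keep the notation of \S\ref{ss:models} and read the indices of the fibrations modulo $r$.

\subsection{Chains of fibers}

For $m\geq0$ let
\[
C_m=\{(x_0,\dots,x_m)\in U^{m+1}\mid \pi_j(x_{j-1})=\pi_j(x_j)\text{ for }j=1,\dots,m\},
\]
and let $C_m(x)$ be the subvariety where $x_0=x$. The projection $C_m\to C_{m-1}$ is smooth, and its fibers $F_m(x_{m-1})\cap U$ are nonempty and geometrically irreducible. Therefore $C_m(x)$ is smooth and geometrically irreducible. It contains the constant chain $(x,\dots,x)$.

\begin{definition}
A point $x\in U$ is \emph{mobile} if the endpoint map $C_m(x)\to X$ is dominant for some $m$.
\end{definition}

The first part of the next lemma is the usual construction of the quotient by chains, due to Campana; compare \cite[IV.4]{Kollar}.

\begin{lemma}\label{lem:mobile}
\mbox{}
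\begin{enumerate}
\item If the family is transitive, there is a dense open subset $U'\subset U$ all of whose points are mobile.
\item If the subspaces $T_xF_i(x)$ span $T_xX$, then $x$ is mobile.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an embedding $k\subset\mathbb C$. For $x\in U(\mathbb C)$, let $R_m(x)\subset X_{\mathbb C}$ be the closure of the image of $C_m(x)$. These subvarieties are irreducible and increase with $m$, so they stabilize at a subvariety $R(x)$. Suppose that $\pi_i(x)=\pi_i(x')$. There is a chain of length $r$ from $x$ to $x'$, constant except at step $i$, and it can be put in front of any chain starting at $x'$. Hence $R(x')\subset R(x)$, and by symmetry $R(x')=R(x)$.

The points of $U(\mathbb C)$ that are generic over $k$ are conjugate under $\operatorname{Aut}(\mathbb C/k)$. So there is a single $m$ such that $R(x)=R_m(x)$ for all of them. This subvariety is defined over $k(x)$, and therefore gives a rational map $h$ from $X$ to the Hilbert scheme of $X$, defined over $k$. By the previous paragraph, $h$ is constant on the geometric generic fiber of each $\pi_i$. The functions pulled back by $h$ thus lie in $\bigcap_ik(B_i)=k$. So $R(x)$ does not depend on the generic point $x$. As it contains $x$, it equals $X_{\mathbb C}$.

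It follows that $C_m\to U\times X$, $(x_0,\dots,x_m)\mapsto(x_0,x_m)$, is dominant. Its image contains a dense open set, and we take for $U'$ the projection of this set to $U$. This proves (1).

The tangent space to $C_r(x)$ at the constant chain consists of the tuples $(\xi_0,\dots,\xi_r)$ with $\xi_0=0$ and $\xi_j-\xi_{j-1}\in T_xF_j(x)$. Under the hypothesis of (2) it surjects onto $T_xX$, so the endpoint map is dominant.
\end{proof}

\subsection{Propagating sets and Zariski density}

\begin{definition}\label{def:propagating}
A subset $\Sigma\subset U(l)$ is \emph{propagating} if, for every $x\in\Sigma$ and every $i$:
\begin{itemize}
\item[(a)] the $l$-points of $F_i(x)$ are Zariski dense in it;
\item[(b)] there are a dense open subset $F'\subset F_i(x)$ and a set of places $S$ such that every point of $F'(l)$ sufficiently $S$-close to $x$ lies in $\Sigma$.
\end{itemize}
\end{definition}

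The intersection of a propagating set with a Zariski open subset is propagating. If $\pi_i$ is abelian, the group $\prod_{v\in S}F_i(x)(l_v)$ is profinite. So (b) gives a subgroup $\Gamma\subset F_i(x)(l)$ of finite index with
\begin{equation}\label{eq:gamma}
\Gamma\cap F'\subset\Sigma,
\end{equation}
and $\Gamma$ is Zariski dense by (a). Hence $\Sigma\cap F_i(x)$ is Zariski dense in $F_i(x)$. For conics the same conclusion follows from weak approximation.

\begin{proposition}\label{prop:dense}
A propagating set that contains a mobile point is Zariski dense in $X$.
\end{proposition}

\begin{proof}
Let $x\in\Sigma$ be mobile. It suffices to show, by induction on $m$, that the chains with all entries in $\Sigma$ are dense in $C_m(x)$. This is clear for $m=0$. Let $O\subset C_m(x)$ be open and nonempty. Its image in $C_{m-1}(x)$ is open, so it contains a chain $(x_0,\dots,x_{m-1})$ with entries in $\Sigma$. The fiber of $O$ over this chain is a nonempty open subset of $F_m(x_{m-1})$, and so it meets $\Sigma$.
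\end{proof}

We now construct propagating sets, first when the fibers are curves and then in general.

\begin{proposition}\label{prop:curves}
Assume that all the fibers are curves. Let $N$ be given by Theorem \ref{thm:merel} for the integer $e$, and let $U_e$ be the complement in $U$ of the divisors $\tau_i^{-1}(\cA_i[N])$, for $\pi_i$ abelian. Then $U_e(l)$ is propagating whenever $[l:k]\leq e$.
\end{proposition}

\begin{proof}
Let $x\in U_e(l)$. If $\pi_i$ is abelian, $\tau_i(x)$ has infinite order, which gives (a). For (b), take $F'=F_i(x)\cap U_e$ and $S=\emptyset$.
\end{proof}

\begin{proposition}\label{prop:general}
Under the hypotheses of Theorem \ref{thm:density}, there are an extension $l/k$ of degree $d$ and a propagating set $\Sigma\subset U(l)$ that contains a mobile point.
\end{proposition}

\begin{proof}
Choose dense open subsets $U_1\subset U'$ and $V\subset\PP^n_k$ such that the given map restricts to a finite \'etale morphism $U_1\to V$ of degree $d$. Spread out this morphism, the morphisms $U_1\to B_i$ and the abelian schemes $\cA_i$ over a ring of $T$-integers of $k$. Choose a place $v\notin T$ with $V(\mathcal O_v)\neq\emptyset$, and let $q$ be the size of its residue field. Finally, choose a prime
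\[
p>(1+q^{d/2})^{2n}
\]
that divides none of the integers $n_i$ of \eqref{eq:tau}.

For each abelian $\pi_i$, consider the finite \'etale morphism
\[
W_i=\{(x,a)\in U_1\times_{B_i}\cA_i\mid\tau_i(x)=pa\}\longrightarrow U_1.
\]
We claim that $W_i$ is irreducible. Every component dominates $B_i$, so it is enough to look at the geometric generic fiber. There we may identify $\cT_i$ with an abelian variety $A$ in such a way that $\tau_i=[n_i]$. The fiber of $W_i$ is then open in $\{(x,a)\in A^2\mid n_ix=pa\}$. Since $p\nmid n_i$, the map $z\mapsto(pz,n_iz)$ is an isomorphism from $A$ onto this scheme. This proves the claim.

Let $W\to V$ be a connected Galois \'etale cover, together with a $V$-morphism $W\to U_1$ that factors through every $W_i$. By Hilbert's irreducibility theorem there is a point $y\in V(k)\cap V(\mathcal O_v)$ whose fiber $W_y$ is integral. The fiber of $U_1$ over $y$ is then the spectrum of a field $l$ of degree $d$ over $k$. It defines a point $x_0\in U_1(l)$ over which the Galois cover $W\to U_1$ has connected fiber. Since $U_1\to V$ is finite, $x_0$ is integral at a place $w$ of $l$ above $v$.

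By Lemma \ref{lem:open}, there are a set of places $S\ni w$ and an open neighborhood $\Omega$ of $x_0$ in $\prod_{u\in S}U_1(l_u)$ such that every point of
\[
\Sigma=U_1(l)\cap\Omega
\]
is integral at $w$ and has connected fiber in $W$.

The set $\Sigma$ contains the mobile point $x_0$. It satisfies (b) of Definition \ref{def:propagating} because $\Omega$ is open. To check (a), let $x\in\Sigma$, let $\pi_i$ be abelian, and let $A$ be the fiber of $\cA_i$ over $\pi_i(x)$. Then $A$ has dimension at most $n$ and good reduction at $w$, whose residue field has at most $q^d$ elements. The scheme $[p]^{-1}(\tau_i(x))$ is the fiber of $W_i$ over $x$, so it is irreducible. By Lemma \ref{lem:division}, $A(l)$ is Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Combine Propositions \ref{prop:general} and \ref{prop:dense}.
\end{proof}

\subsection{Avoiding ramified covers}

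\begin{proposition}\label{prop:covers}
Let $\Sigma\subset U(l)$ be propagating and Zariski dense. Let $f_j:Y_j\to X_l$, $j\in J$, be finitely many covers, each branched along some prime divisor that is not totally vertical. Then $\Sigma\setminus\bigcup_jf_j(Y_j(l))$ is Zariski dense.
\end{proposition}

\begin{proof}
We work over $l$. Let $\cY_{ij}\to\cT_i$ be the normalization of $\cT_i$ in the function field of $Y_j$. It agrees with $Y_j$ over $U$. Call $j$ \emph{$i$-\'etale} if $\cY_{ij}\to\cT_i$ is \'etale over the generic point of $B_i$. In that case $Y_j$ is unramified along every prime divisor that dominates $B_i$, because the corresponding valuation has a center on the proper generic fiber of $\cT_i$. Put
\[
J_s=\{j\in J\mid j\text{ is $i$-\'etale for }i=1,\dots,s\}.
\]
Then $J_0=J$, and $J_r=\emptyset$ by hypothesis.

There is a dense open subset $B_i'\subset B_i$ such that, for all $b\in B_i'(l)$ and $j\in J$:
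\begin{itemize}
\item[i)] if $j$ is $i$-\'etale, then $\cY_{ij,b}\to\cT_{i,b}$ is \'etale;
\item[ii)] otherwise, $\cY_{ij,b}$ is a disjoint union of ramified covers of $\cT_{i,b}$.
\end{itemize}
For ii), note that the generic fiber of $\cY_{ij}$ is normal and integral. So its geometric components are normal, disjoint and conjugate to each other, and all of them are ramified. These properties spread out to a dense open subset of $B_i$.

Let $O\subset X_l$ be a nonempty open subset. Replace $\Sigma$ by its intersection with $O$ and with the preimages of the $B_i'$. It is still propagating, and it is nonempty by density. We show by descending induction on $s$ that some point of $\Sigma$ lifts to no $Y_j(l)$ with $j\in J_s$. This is trivial for $s=r$, and the case $s=0$ proves the proposition.

Let $x\in\Sigma$ be such a point for some $s\geq1$, and put $F=F_s(x)$. The covers indexed by $J_s$ restrict to \'etale morphisms over $F$, and those indexed by $J_{s-1}\setminus J_s$ are as in ii).

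Suppose first that $\pi_s$ is abelian, and take $\Gamma$ and $F'$ as in \eqref{eq:gamma}. By Lemma \ref{lem:etale} there is an $N\geq1$ such that no point of $N\Gamma$ lifts to a cover indexed by $J_s$. Apply Theorem \ref{thm:cdjlz} to the Zariski dense group $N\Gamma$ and to the components of the covers indexed by $J_{s-1}\setminus J_s$. We obtain a point of $N\Gamma\cap F'\subset\Sigma$ that lifts to no cover indexed by $J_{s-1}$.

Suppose now that $F\cong\PP^1_l$. Finite \'etale schemes over $F$ are pulled back from $\operatorname{Spec}l$, so no point of $F(l)$ lifts to a cover indexed by $J_s$. By Hilbert's irreducibility theorem, there are points of $F'(l)$ arbitrarily $S$-close to $x$ that lift to none of the remaining covers. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
The set $\Sigma$ of Proposition \ref{prop:general} is Zariski dense by Proposition \ref{prop:dense}. Apply Proposition \ref{prop:covers} to it.
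\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
(1) Suppose that $D$ is totally vertical. It has degree $0$ on every curve in a general fiber of $\pi_1$ or $\pi_2$. Since the Picard number is $2$, all these curves are numerically proportional. Then each of the two morphisms contracts the general fibers of the other, so $k(B_1)=k(B_2)$. This is excluded, so Lemma \ref{lem:vertical} and Theorem \ref{thm:hilbert} apply.

(2) The field $k(B_1)\cap k(B_2)$ is algebraically closed in $k(X)$ and has transcendence degree at most $1$. If it equals $k$, Theorem \ref{thm:density} applies. Otherwise it defines a pencil of surfaces containing the fibers of both fibrations. The general member has nonnegative Kodaira dimension, because $X$ does. It carries two distinct genus-$1$ fibrations, so its Kodaira dimension is $0$.
\end{proof}

\subsection{Fibrations in curves and real points}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
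Let $Z_e=X\setminus(U_e\cap U')$ and $\Sigma=(X\setminus Z_e)(l)$. By Proposition \ref{prop:curves} and Lemma \ref{lem:mobile}, $\Sigma$ is a nonempty propagating set of mobile points. Part (1) follows from Propositions \ref{prop:dense} and \ref{prop:covers}.

For (2), let $\overline\Sigma$ be the closure of $\Sigma$ in $X(\RR)$. For $x\in U(\RR)$, let $F_i(x)^0$ be the connected component of $x$ in $F_i(x)(\RR)$. Let $\sim$ be the equivalence relation on $U(\RR)$ generated by $x\sim y$ for $y\in F_i(x)^0\cap U$. The maps $\cT_i(\RR)\to B_i(\RR)$ are proper submersions, hence locally trivial. In particular, the saturation of an open set under $\sim$ is open.

\emph{Step 1: $\overline\Sigma\cap U(\RR)$ is a union of equivalence classes.} If $x\in\Sigma$, then $F_i(x)(l)$ is either $\PP^1(l)$ or an infinite subgroup of a compact Lie group of dimension $1$. So its closure contains $F_i(x)^0$. Only finitely many points of $F_i(x)$ lie outside $U_e\cap U'$, and hence $F_i(x)^0\cap U\subset\overline\Sigma$. By local triviality, this inclusion passes to all $x\in\overline\Sigma\cap U(\RR)$.

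\emph{Step 2: $\overline\Sigma\cap U'(\RR)$ is open and closed in $U'(\RR)$.} Let $x\in U'(\RR)$, and choose $m$ such that $C_m(x)\to X$ is dominant. The real chains near the constant chain consist of points equivalent to $x$. They are Zariski dense in the smooth, geometrically irreducible variety $C_m(x)$, so the endpoint map is a submersion at one of them. The class of $x$ therefore has nonempty interior. It is the saturation of this interior, so it is open. Step 1 now gives the claim.

\emph{Step 3: crossing $X\setminus U'$.} Let $D$ be a prime divisor of $X_{\bar k}$ disjoint from $U'$. It dominates some $B_i$, so its local ring is a local ring of the generic fiber of $\cT_i$, which is a smooth proper curve. Thus $X\dashrightarrow\cT_i$ is a local isomorphism at a general point of $D$, and the fiber through that point is transverse to $D$. Hence there is a closed subset $\Xi\subset X$ of codimension at least $2$ with the following property. Near each point $z\notin U'\cup\Xi$, the set $X\setminus U'$ is a smooth divisor, and for some $i$ the variety $X$ is identified with $\cT_i$, with fibers transverse to this divisor.

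Let $z$ be such a point, defined over $\RR$. The divisor cuts a small ball around $z$ into two connected halves, which are joined by an arc of a real fiber. By Steps 1 and 2, either both halves lie in $\overline\Sigma$ or neither meets it. Since $\Sigma\subset U'$, the ball lies in $\overline\Sigma$ or is disjoint from it.

So $\overline\Sigma\setminus\Xi(\RR)$ is open and closed in $X(\RR)\setminus\Xi(\RR)$. Removing $\Xi(\RR)$ from a connected component of $X(\RR)$ leaves a connected dense subset. Therefore $\overline\Sigma$ is a union of components.
\end{proof}

\section{Examples}\label{sec:examples}

In the examples below the fibrations are morphisms whose general fibers are curves. A totally vertical divisor has degree $0$ on all of these curves, so it is enough to check that no nonzero divisor class does. Each variety is a smooth ample divisor of dimension at least $3$ in a flag variety. By the Lefschetz theorems, it is geometrically simply connected and has the Picard group of the ambient variety.

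\begin{example}\label{ex:wehler}
Let $n\geq3$ and let $X\subset(\PP^1_k)^{n+1}$ be smooth of multidegree $(2,\dots,2)$. These are the Calabi--Yau varieties of Wehler type \cite{CO}. Write $H_0,\dots,H_n$ for the hyperplane classes. Forgetting the factors $i$ and $j$ gives a genus-$1$ fibration $\pi_{ij}$. The class $\sum a_hH_h$ has degree $2(a_i+a_j)$ on its fibers, and these numbers all vanish only for the zero class. So there is no totally vertical divisor.

Forgetting one factor gives a map of degree $2$ onto a rational variety. Theorems \ref{thm:hilbert} and \ref{thm:curves} now give the first assertion of Corollary \ref{cor:wehler}.
\end{example}

\begin{example}\label{ex:explicit}
We prove the second assertion of Corollary \ref{cor:wehler}. Consider the hypersurface $X$ of multidegree $(2,\dots,2)$ with affine equation
\[
\sum_{i=0}^n(x_i+x_i^2)+\sum_{i<j}x_i^2x_j^2+G(x_0,\dots,x_n)=0.
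\]
Here $G$ has rational coefficients and degree at most $2$ in each variable, and each of its monomials involves at least three variables. We claim that $X$ has the Hilbert property over $\QQ$ whenever it is smooth, and that it is smooth for general $G$.

The fiber of every $\pi_{ij}$ through the origin $o$ is the curve
\[
C:\ (1+x^2)y^2+y+x+x^2=0
\]
in $\PP^1\times\PP^1$. Putting $u=1/x$ and $w=u^2(2(1+x^2)y+1)$ gives
\[
w^2=(u^2-2u-4)^2-20u-20.
\]
The function $\xi=2(w+u^2-2u-4)$ is the abscissa on the Weierstrass model
\[
E:\ \eta^2=\xi^3+20\xi^2+160\xi+400.
\]
The cubic is separable, so $C$ has geometric genus $1$ and is smooth. The base locus of our linear system is the union of these copies of $C$. Since they are smooth sections of $X$ by coordinate planes, $X$ is smooth along them. By Bertini's theorem, $X$ is smooth for general $G$.

Take for $\cT_{ij}$ the restriction of $\pi_{ij}$ to its smooth fibers, and put $\tau_{ij}(z)=[2z-H_i]$. Then $\tau_{ij}(o)$ is the class of $(0,0)-(0,-1)$ on $C$. These two points correspond to the origin of $E$ and to $P=(0,\pm20)$. One computes $\xi(2P)=-4$ and $4P=(24,\pm172)$. The tangent at $4P$ has slope $\pm356/43$, so $\xi(8P)$ is not an integer. By the Nagell--Lutz theorem, $P$ has infinite order. Thus $o$ lies in the propagating set of Proposition \ref{prop:curves}.

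The tangent directions of the fibers at $o$ are the vectors $\partial/\partial x_i-\partial/\partial x_j$, and they span $T_oX$. So $o$ is mobile by Lemma \ref{lem:mobile}(2), and $X(\QQ)$ is Zariski dense by Proposition \ref{prop:dense}. By Example \ref{ex:wehler}, $X$ has the Hilbert property over $\QQ$.
\end{example}

\begin{example}
Let $s\geq2$ and let $X\subset(\PP^2_k)^s$ be smooth of multidegree $(d_1,\dots,d_s)$, with every $d_i\in\{2,3\}$. Forgetting the factor $i$ gives a fibration in conics or in plane cubics, and $\sum a_hH_h$ has degree $d_ia_i$ on its fibers. Hence $X$ has the Hilbert property over a finite extension of $k$, and Theorem \ref{thm:curves} applies in full. This covers all smooth bicubic Calabi--Yau threefolds. It also covers all smooth divisors of bidegree $(3,2)$, which are conic bundles over $\PP^2$ with discriminant of degree $9$.
\end{example}

\begin{example}
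Let $\mathcal F$ be the full flag variety of a split simple group of rank at least $5$ over $k$, and let $X\subset\mathcal F$ be a smooth anticanonical divisor. Two non-adjacent simple roots $\alpha$ and $\beta$ define a fibration of $\mathcal F$ with fibers $\PP^1\times\PP^1$. It restricts to a genus-$1$ fibration of $X$. The divisor class of weight $\sum a_\gamma\omega_\gamma$ has degree $2(a_\alpha+a_\beta)$ on the fibers.

The Dynkin diagram is a tree with at least five vertices, and it is not a star. So its complementary graph is connected and contains a triangle. The equations $a_\alpha+a_\beta=0$ therefore have only the zero solution. Hence the Calabi--Yau variety $X$ has the Hilbert property over a finite extension of $k$, and Theorem \ref{thm:curves} applies in full.
\end{example}

\begin{thebibliography}{99}

\bibitem{BHPT} F. Bogomolov, L. H. Halle, F. Pazuki and S. Tanimoto, \emph{Abelian Calabi--Yau threefolds: N\'eron models and rational points}, Math. Res. Lett. 25 (2018).

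\bibitem{BT} F. Bogomolov and Yu. Tschinkel, \emph{On the density of rational points on elliptic fibrations}, J. Reine Angew. Math. 511 (1999).

\bibitem{BTK3} F. Bogomolov and Yu. Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. 4 (2000).

\bibitem{Campana} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004).

\bibitem{CO} S. Cantat and K. Oguiso, \emph{Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. 137 (2015).

\bibitem{CTSSD} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov and P. Swinnerton-Dyer, \emph{Double fibres and double covers: paucity of rational points}, Acta Arith. 79 (1997).

\bibitem{CDJLZ} P. Corvaja, J. L. Demeio, A. Javanpeykar, D. Lombardo and U. Zannier, \emph{On the distribution of rational points on ramified covers of abelian varieties}, Compos. Math. 158 (2022).

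\bibitem{CZ} P. Corvaja and U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017).

\bibitem{Demeio} J. L. Demeio, \emph{Elliptic fibrations and the Hilbert property}, Int. Math. Res. Not. (2021).

\bibitem{GM} D. Gvirtz-Chen and G. Mezzedimi, \emph{A Hilbert irreducibility theorem for Enriques surfaces}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{HarrisT} J. Harris and Yu. Tschinkel, \emph{Rational points on quartics}, Duke Math. J. 104 (2000).

\bibitem{HassettT} B. Hassett and Yu. Tschinkel, \emph{Abelian fibrations and rational points on symmetric products}, Internat. J. Math. 11 (2000).

\bibitem{Kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{vanLuijk} R. van Luijk, \emph{Density of rational points on elliptic surfaces}, Acta Arith. 156 (2012).

\bibitem{Mazur} B. Mazur, \emph{The topology of rational points}, Experiment. Math. 1 (1992).

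\bibitem{Merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).

\bibitem{SerreMW} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem{SerreGT} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem{Streeter} S. Streeter, \emph{Hilbert property for double conic bundles and del Pezzo varieties}, Math. Res. Lett. 28 (2021).

\bibitem{SD} P. Swinnerton-Dyer, \emph{Density of rational points on certain surfaces}, Algebra Number Theory 7 (2013).

\bibitem{Xie} J. Xie, \emph{The existence of Zariski dense orbits for endomorphisms of projective surfaces}, J. Amer. Math. Soc. 38 (2025).

\end{thebibliography}

\end{document}
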